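# Pathwidth and linear equations: a short proof by counting closed walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe, Rattan and Seppelt proved that graphs $G$ and $H$ have the same homomorphism counts from all graphs of pathwidth at most $k$ if and only if the linear system $\mathsf L^{k+1}_{\rm iso}(G,H)$ has a rational solution. We give a short, self-contained proof. Solvability of the system depends only on the numbers of closed walks at one node of its incidence graph. These numbers are linear combinations of homomorphism counts from graphs of pathwidth at most $k$. So when those counts agree, the system for $(G,H)$ is solvable because the system for $(G,G)$ is.

## 1. Introduction

Graphs are finite and simple. We write $\operatorname{Hom}(F,G)$ for the set of homomorphisms from $F$ to $G$, and $\hom(F,G)$ for its size.

A *path decomposition* of $F$ is a sequence of *bags* $B_0,\dots,B_t\subseteq V(F)$ such that every edge lies in a bag and, for every vertex $u$, the set $\{s:u\in B_s\}$ is a nonempty interval. The graph $F$ has *pathwidth at most $k$* if it has a path decomposition with bags of size at most $k+1$.

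A set $\pi\subseteq V(G)\times V(H)$ is a *partial isomorphism* if it is an isomorphism from an induced subgraph of $G$ to an induced subgraph of $H$. The system $\mathsf L^{k+1}_{\rm iso}(G,H)$ has a variable $X_\pi$ for every $\pi\subseteq V(G)\times V(H)$ with $|\pi|\le k+1$. Its equations are

$$
\begin{aligned}
\sum_{v\in V(G)}X_{\pi\cup\{(v,w)\}}&=X_\pi &&\text{for } |\pi|\le k,\ w\in V(H), &&\text{(L1)}\\
\sum_{w\in V(H)}X_{\pi\cup\{(v,w)\}}&=X_\pi &&\text{for } |\pi|\le k,\ v\in V(G), &&\text{(L2)}\\
X_\emptyset&=1, && &&\text{(L3)}\\
X_\pi&=0 &&\text{if $\pi$ is not a partial isomorphism.} &&\text{(L4)}
\end{aligned}
$$

**Theorem** (Grohe, Rattan and Seppelt [6, Theorem 1.1])**.** *For every $k\ge1$ and all graphs $G$ and $H$, the following are equivalent.*

- **(a)** *$\hom(F,G)=\hom(F,H)$ for every graph $F$ of pathwidth at most $k$.*
- **(b)** *$\mathsf L^{k+1}_{\rm iso}(G,H)$ has a rational solution.*

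### Previous work

Dell, Grohe and Rattan [3] proved (b)⇒(a) and left the converse open. They also proved, by spectral methods, the analogous equivalence between homomorphism counts from paths and the fractional isomorphism equations without nonnegativity.

The only previous proof of (a)⇒(b) known to us is that of [6]; see also Seppelt's thesis [8]. It has three stages.

1. It proves a variant of the Specht–Wiegmann theorem for pseudo-stochastic matrices, using Gram matrices and representations of involution monoids [6, Lemmas 2.1, 2.6, 3.4 and Theorem 3.3].
2. It applies this to the homomorphism tensors of a monoid of bilabelled graphs. This requires a normal form for decompositions, a generating set and a padding argument. The outcome is a solution of an auxiliary system $\mathsf{PW}^{k+1}(G,H)$ indexed by tuples [6, Section 4, Lemmas 6.2, 6.6–6.8 and Theorem 6.9].
3. It converts that solution into one of $\mathsf L^{k+1}_{\rm iso}(G,H)$, through claims about its symmetry, marginals and support [6, Theorem 7.1].

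Condition (a) has other characterisations, by a pebble game and a counting logic (Montacute and Shah [7]) and by numbers of simplicial walks (Černý [1]). Černý and Seppelt [2] reduce deciding it to the equivalence of multiplicity automata.

### What is new

The contribution is a new proof of (a)⇒(b). We compare the system for $(G,H)$ with the trivially solvable system for $(G,G)$ by counting closed walks in their incidence graphs. None of the three stages above is needed: there are no bilabelled graphs, no intertwining matrices and no auxiliary system. The proof uses one bijection, inclusion–exclusion, and the diagonalisability of real symmetric matrices.

Several ingredients have precedents.

- Lemma 2 is a standard fact from the theory of cospectral vertices; see [4].
- The faithful maps in Lemma 3 are the bag-wise isomorphic homomorphisms of [3]. Reading a path decomposition off a sequence of moves is in the spirit of [1, 7].
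- Grädel, Grohe, Pago and Pakusa [5] use the definability of rational linear algebra in counting logic to transfer solvability between indistinguishable instances. Here we count directly, which gives pathwidth and the exact parameter $k$.

Sections 2 and 3 contain the whole proof and use no result from these papers.

## 2. Proof that (a) implies (b)

Fix $k$. We regard the two graphs under comparison as vertex-disjoint, taking a copy if necessary.

Define a graph $\Gamma(G,H)$ with two kinds of nodes.

- The *variable nodes* are the partial isomorphisms $\pi$ with $|\pi|\le k+1$.
- The *equation nodes* are the pairs $(\pi,z)$, where $\pi$ is a partial isomorphism with $|\pi|\le k$, and $z$ is a vertex of $G$ or $H$ that does not occur in $\pi$.

Join $(\pi,z)$ to $\pi$, and to every partial isomorphism obtained from $\pi$ by adding one pair containing $z$. There are no other edges. The *root* is the node $\emptyset$. Let $C_t(G,H)$ be the number of closed walks of length $t$ starting at the root.

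**Lemma 1.** *The system $\mathsf L^{k+1}_{\rm iso}(G,H)$ has a real solution if and only if the adjacency matrix $A$ of $\Gamma(G,H)$ has a null vector that is nonzero at the root.*

*Proof.* Substitute (L4) into (L1) and (L2). Each of these equations is indexed by a set $\pi$ and a vertex $z$. If $\pi$ is not a partial isomorphism, the equation becomes $0=0$. If $\pi$ is a partial isomorphism in which $z$ occurs, it becomes $X_\pi=X_\pi$.

The remaining equations correspond to the equation nodes. In the variables $y_\pi=(-1)^{|\pi|}X_\pi$, the equation for $(\pi,z)$ says that $y$ sums to zero over the neighbours of $(\pi,z)$.

Since $\Gamma(G,H)$ is bipartite, a solution $y$, extended by zero to the equation nodes, satisfies $Ay=0$ and $y_\emptyset=1$. Conversely, given $Ay=0$ with $y_\emptyset\ne0$, divide by $y_\emptyset$ and restrict to the variable nodes. ∎

**Lemma 2.** *Let $A$ and $A'$ be the adjacency matrices of two graphs with roots $o$ and $o'$. Suppose that for every $t\ge0$ the two graphs have equally many closed walks of length $t$ at their roots. Then $A$ has a null vector that is nonzero at $o$ if and only if $A'$ has one that is nonzero at $o'$.*

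*Proof.* Choose a real polynomial $\varphi$ with $\varphi(0)=1$ that vanishes at all nonzero eigenvalues of $A$ and $A'$. Since $A$ is symmetric, $\varphi(A)$ is the orthogonal projection onto $\ker A$. Hence $\varphi(A)_{oo}=\|\varphi(A)e_o\|^2$ is nonzero exactly when the unit vector $e_o$ is not orthogonal to $\ker A$. The same holds for $A'$.

The hypothesis says that $(A^t)_{oo}=(A'^{\,t})_{o'o'}$ for all $t$. Therefore $\varphi(A)_{oo}=\varphi(A')_{o'o'}$. ∎

**Lemma 3.** *Fix $G$ and $t$. The function $H\mapsto C_t(G,H)$ is a finite linear combination of functions $H\mapsto\hom(F,H)$, where each $F$ has pathwidth at most $k$.*

*Proof.* Say that a node of $\Gamma(G,H)$ *occupies* the vertices that occur in it, either in $\pi$ or as $z$. A node occupies at most $k+1$ vertices of $H$. Each step of a walk occupies or vacates exactly one vertex. We classify walks by the time intervals during which vertices of $H$ stay occupied.

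A *pattern* is a graph $F$ whose vertices are nonempty intervals of $\{0,\dots,t\}$, such that adjacent intervals intersect and each set
$$B_s=\{I\in V(F):s\in I\}$$
has size at most $k+1$. There are finitely many patterns, and $B_0,\dots,B_t$ is a path decomposition of $F$.

Call a map $g\colon V(F)\to V(H)$ *faithful* if, for every $s$, it restricts to an isomorphism from $F[B_s]$ onto $H[g(B_s)]$. Let $N(F,H)$ be the number of faithful maps. Let $c(F)$ be the number of closed walks $q_0,\dots,q_t$ at the root of $\Gamma(G,F)$ in which, for every $s$, the vertices of $F$ occupied by $q_s$ are exactly those of $B_s$. The number $c(F)$ does not depend on $H$. We claim that

$$C_t(G,H)=\sum_{\text{patterns }F}c(F)\,N(F,H).\tag{1}$$

The right side counts triples $(F,q,g)$. We give a bijection between these triples and the walks counted on the left.

*From walks to triples.* Let $p_0,\dots,p_t$ be a closed walk at the root of $\Gamma(G,H)$. For each vertex of $H$, split the set of times at which it is occupied into maximal intervals. Different vertices give different intervals, because no two vertices become occupied in the same step.

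Let $V(F)$ be the set of all these intervals, and let $g(I)$ be the vertex that gave rise to $I$. Join $I$ and $J$ if they intersect and $g(I)g(J)\in E(H)$. Then $F$ is a pattern and $g$ is faithful.

Obtain $q_s$ from $p_s$ by renaming each occupied vertex of $H$ as its preimage in $B_s$. Of any two consecutive bags, one contains the other. So $p_s$ and $p_{s+1}$ are renamed by a single isomorphism of induced subgraphs, and $q_s,q_{s+1}$ are adjacent nodes of $\Gamma(G,F)$. Thus $q$ is one of the walks counted by $c(F)$.

*From triples to walks.* Given $(F,q,g)$, apply $g$ to the vertices of $F$ in each $q_s$. Consecutive bags are again nested, because $q$ is a walk. As $g$ is faithful, the result is a closed walk $p$ at the root of $\Gamma(G,H)$. This operation undoes the first construction.

In the walk $p$, a vertex $w$ of $H$ is occupied during the union of the intervals in $g^{-1}(w)$. No two of these intersect, since $g$ is injective on bags. None begins immediately after another ends, since consecutive bags are nested. They are therefore exactly the maximal intervals during which $w$ is occupied. So the first construction, applied to $p$, recovers $V(F)$ and $g$. By faithfulness it also recovers $E(F)$ and $q$. This proves (1).

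*From faithful maps to homomorphisms.* Fix a pattern $F$. Let $D$ be the set of unordered pairs of distinct intervals in $V(F)$ that intersect but are not adjacent. Since $H$ has no loops, a map is faithful exactly when it is a homomorphism and the two images of each pair in $D$ are neither adjacent nor equal. Writing $[\cdot]$ for an indicator, we get

$$
N(F,H)=\sum_{g\in\operatorname{Hom}(F,H)}\ \prod_{\{I,J\}\in D}\Bigl(1-[g(I)g(J)\in E(H)]-[g(I)=g(J)]\Bigr).
$$

Expanding the product gives a sum of terms $\pm\hom(F',H)$. Here $F'$ arises from $F$ by adding some pairs of $D$ as edges and identifying some other pairs of $D$. The graphs $F'$ and the signs do not depend on $H$. We merge parallel edges, and discard the terms in which $F'$ has a loop, since these are zero.

The images of the bags form a path decomposition of $F'$. Indeed, every edge lies in one of them. Every vertex of $F'$ is a class of intervals linked by intersections, and the union of such a class is an interval. So $F'$ has pathwidth at most $k$. Substituting into (1) proves the lemma. ∎

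**Proof of (a)⇒(b).** By (a) and Lemma 3, we have $C_t(G,H)=C_t(G,G)$ for all $t$. The system $\mathsf L^{k+1}_{\rm iso}(G,G)$ has a solution: put $X_\pi=1$ if $\pi$ is contained in the identity map, and $X_\pi=0$ otherwise. By Lemmas 1 and 2, the system $\mathsf L^{k+1}_{\rm iso}(G,H)$ has a real solution. Its coefficients are rational, so Gaussian elimination gives a rational solution. ∎

## 3. Proof that (b) implies (a)

This implication is due to Dell, Grohe and Rattan [3]. We prove it by sweeping along a path decomposition, mapping the part behind us to $G$ and the part ahead of us to $H$.

Let $X$ be a solution, and let $F$ have a path decomposition $B_0,\dots,B_t$ with bags of size at most $k+1$. We may assume that $B_0=B_t=\emptyset$ and that consecutive bags differ in exactly one vertex. To arrange this, add empty bags at both ends, and pass from each bag to the next through their intersection, one vertex at a time.

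Put $P_s=F[B_0\cup\dots\cup B_s]$ and $Q_s=F[B_s\cup\dots\cup B_t]$, and define

$$
Z_s=\sum_{f\in\operatorname{Hom}(P_s,G)}\ \sum_{g\in\operatorname{Hom}(Q_s,H)}X_{\{(f(b),g(b))\,:\,b\in B_s\}}.
$$

By (L3), $Z_0=\hom(F,H)$ and $Z_t=\hom(F,G)$. It suffices to show that $Z_s=Z_{s+1}$ for all $s<t$.

Suppose first that $B_{s+1}=B_s\cup\{u\}$. Then $Q_{s+1}=Q_s$. The graph $P_{s+1}$ is $P_s$ together with the new vertex $u$, whose neighbours in $P_s$ all lie in $B_s$. Fix $f$ and $g$ in the sum $Z_s$, and let $X_\pi$ be the corresponding term. Since $|\pi|\le|B_s|\le k$, equation (L1) gives

$$X_\pi=\sum_{v\in V(G)}X_{\pi\cup\{(v,g(u))\}}.$$

If the term for $v$ is nonzero, its index is a partial isomorphism by (L4). For every neighbour $b\in B_s$ of $u$ we have $g(b)g(u)\in E(H)$, and hence $f(b)v\in E(G)$. So we may restrict the sum to those $v$ for which $u\mapsto v$ extends $f$ to a homomorphism $P_{s+1}\to G$. Summing over $f$ and $g$ gives $Z_s=Z_{s+1}$.

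The case $B_s=B_{s+1}\cup\{u\}$ is symmetric: reverse the decomposition, exchange $G$ and $H$, and use (L2). This completes the proof of the theorem. ∎

## 4. Remark on the auxiliary system

The system $\mathsf{PW}^{k+1}(G,H)$ played no role above. Its solvability appears as a third equivalent condition in [6, Theorem 7.1], so we note how that equivalence follows.

Consider the following operators on functions on $V(G)^{k+1}$. The operator $A^{ij}_G$ multiplies by $[v_iv_j\in E(G)]$, the operator $J^i_G$ sums over coordinate $i$, and $S^{ij}_G$ swaps coordinates $i$ and $j$. The system asks for a rational matrix $Y$, with all row and column sums $1$, such that $YM_G=M_HY$ for each of these operators $M$.

Given (b), put $Y(\mathbf w,\mathbf v)=X_{\{(v_1,w_1),\dots,(v_{k+1},w_{k+1})\}}$. The row and column sums are $1$ by (L1)–(L3). The equations for $A^{ij}$ follow from (L4), and those for $J^i$ from (L1) and (L2). Those for $S^{ij}$ hold because the index of $X$ is a set.

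Conversely, a solution $Y$ forces $|V(G)|=|V(H)|=n$, and we may assume $n>0$. It also gives $\mathbf 1^TM_G\mathbf 1=\mathbf 1^TM_H\mathbf 1$ for every product $M$ of the operators. Given $F$, build such a product along a decomposition as in Section 3. When a vertex $u$ enters, assign it a coordinate $i(u)$ unused by the rest of its bag. Append $J^{i(u)}$, followed by $A^{i(u)i(b)}$ for each neighbour $b$ of $u$ in that bag. Then $\mathbf 1^TM_G\mathbf 1=n^{k+1}\hom(F,G)$, where the factor $n^{k+1}$ counts the arbitrary initial tuple. The same identity holds for $H$, which gives (a).
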